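\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\II}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\title{Low density phases of a charged liquid:\\ a $\Gamma$-expansion for Riesz repulsion in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the periodic liquid drop, or sharp interface Ohta--Kawasaki, energy at low density in dimension $n\ge2$, with the repulsive kernel $|x|^{-\alpha}$. Kn\"upfer, Muratov and Novaga found its $\Gamma$-limit for $n=3$, $\alpha=1$. We extend their theorem to all $n$ and all $0<\alpha<n$. We then determine the $\Gamma$-limit at the next order, with no upper restriction on the size of the torus. It is the renormalized Riesz energy of a stationary process of optimal droplets. This second result is unconditional for $\alpha<\alpha_n$, where $\alpha_2=2$ and $\alpha_n>2$ for $n\ge3$. For larger exponents it holds provided that extended networks are not almost optimal. As consequences we obtain a two-term expansion of the minimal energy, the selection of the largest optimal droplet, and the convergence of the droplet positions to a jellium ground state.
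\end{abstract}

\tableofcontents

\section{Introduction}

Surface tension holds a charged liquid together, while the repulsion of its charges tears it apart. Gamow used this balance to describe atomic nuclei \cite{gamow}. With a uniform neutralizing background added, the same energy describes the matter in the crust of a neutron star, and also diblock copolymer melts \cite{ok}. If the background is dilute, the liquid is expected to break up into droplets of a preferred size, which then arrange themselves like point charges.

Kn\"upfer, Muratov and Novaga \cite{kmn} justified the first half of this picture on a three-dimensional torus of side $\ell\to\infty$ that holds a mass proportional to $\ell$. They proved that the energy $\Gamma$-converges to the sum of two terms. One is the total mass times the least energy per unit mass $f^*$ of an isolated drop. The other is the Coulomb energy of the limiting mass distribution. They proposed to extend the result to higher dimensions and to other negative Sobolev norms, and pointed out that network-like structures could be an obstacle there. They also suggested that the arrangement of the droplets is governed by a renormalized energy, as was shown in the plane by Goldman, Muratov and Serfaty \cite{gms}. In \cite{kmn2} they returned to this next order $\Gamma$-limit and noted that too little was known about isolated drops to derive it.

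The closest later work concerns the ground state energy for $n=3$, $\alpha=1$, with the infinite volume limit taken before the low density limit. Emmert, Frank and K\"onig \cite{efk} found the leading term. Frank, Lewin and Seiringer \cite{fls} found the second one, which involves the jellium energy and the largest mass of an optimal drop. As they remark, their estimate of the interaction between drops requires $\alpha\le1$, because of the error made in localizing the perimeter. Expansions with a bounded or slowly growing number of droplets were obtained in \cite{cp} and, for $n=2$, $\alpha=1$, in \cite{muratov}. Isolated minimizers are now known to be balls for $n=3$, $\alpha=1$ \cite{cg}; see \cite{dl,muratov,four} for other kernels and dimensions. None of our proofs uses these classifications.

The present paper carries out both extensions. We prove the $\Gamma$-convergence theorem of \cite{kmn} for every $n\ge2$ and $0<\alpha<n$, with no information on isolated drops. We then find the $\Gamma$-limit at the next order. It describes all configurations of low energy, and it covers the scaling of \cite{kmn} together with arbitrarily large tori. In particular, the expansion of \cite{fls} is extended to other dimensions and kernels and to joint limits.

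Several ingredients are borrowed. Cutting a set to bound its interaction energy is the idea of Frank, Killip and Nam \cite{fkn}, which Frank and Nam \cite{fn} used for $\alpha\le2$. Our splitting of the kernel is of Fefferman--de la Llave type \cite{fdl}. The description by averaged blow-ups comes from Sandier and Serfaty \cite{ss}, and renormalized energies written in terms of pair correlations appear in \cite{bs,leble}. Two devices let us treat general exponents. In the lower bound we pass to a subset that satisfies a density estimate and falls into separated pieces, so there is no localization error in the perimeter. In the upper bound we glue configurations by random thinning, so no screening construction is needed.

We do not reach the whole range at the second order. For $\alpha\ge\alpha_n$ that result depends on a condition, Definition \ref{def}, which excludes almost optimal networks. We verify it for all $\alpha\le2$ and slightly beyond. This includes the Coulomb kernel in dimensions three and four, but for the Coulomb kernel in dimensions $n\ge5$ we have not been able to verify it. We also say nothing about the periodicity of jellium ground states.

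\paragraph{Organization of the paper.} Section \ref{s2} introduces the energies and the scalings, and Section \ref{s3} states the results. Section \ref{s4} deals with isolated drops and decomposes a general set into droplets. The two $\Gamma$-limits are derived in Sections \ref{s5} and \ref{s6}. Section \ref{s7} treats minimizers.

\paragraph{Notation.} Sets have finite perimeter $P$ and are identified up to null sets. The support and the diameter of a set are those of the measure $\chi\,dx$. We write $\omega_n=|B_1|$ and $\hat f(k)=\int fe^{-ik\cdot x}dx$. A set $\Omega\subset\T_\ell:=\R^n/\ell\Z^n$ has the periodic lift $\widetilde\Omega\subset\R^n$. A measure $\xi$ of period $\ell$ has the Fourier coefficients $c_k(\xi)=\ell^{-n}\int_{\T_\ell}e^{-ik\cdot x}d\xi$, $k\in\frac{2\pi}\ell\Z^n$. Constants $c,C>0$ may depend on $n$, $\alpha$ and other fixed data.

\section{Setting and scaling}\label{s2}

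\paragraph{The problem on the torus.} Let $n\ge2$, $0<\alpha<n$ and $K(x)=|x|^{-\alpha}$. For $\Omega\subset\T_\ell$ we set
\[
E_\ell(\Omega):=P(\Omega)+\frac{\ell^n}2\sum_{k\ne0}\hat K(k)\,|c_k(\chi_\Omega)|^2,\qquad M:=|\Omega|,\qquad \rho:=M\ell^{-n}.
\]
The second term is a multiple of the squared $H^{-(n-\alpha)/2}$ norm of $\chi_\Omega-\rho$. For each $M<\ell^n$, minimizers of mass $M$ exist by the direct method. For $n=3$, $\alpha=1$ this is the energy of \cite{kmn}, up to a dilation that removes the factor $1/4\pi$ from the kernel.

\paragraph{Isolated drops.} For $S\subset\R^n$ with $0<|S|<\infty$, let
\[
E_\infty(S):=P(S)+\frac12\int_S\int_SK(x-y)\,dx\,dy,\qquad f^*:=\inf_S\frac{E_\infty(S)}{|S|}.
\]
Bounded sets give the same infimum, as one sees by intersecting with large balls. A set attaining the infimum is an \emph{optimal droplet}, and $\II^*$ is the set of volumes of optimal droplets.

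Let $r_0:=n/(2f^*+2)$ and $c_0:=\omega_n(r_0/4)^n$. We call $T\subset\R^n$ \emph{thick} if $|T\cap B_{r_0}(x)|\ge c_0$ for every $x$ in its support. Two points of the support belong to the same \emph{cluster} if they are joined by a finite chain in the support with steps shorter than $r_0$. Each cluster of a thick set has volume at least $c_0$, and distinct clusters are at distance at least $r_0$.

\begin{definition}[Droplet exponents]\label{def}
The exponent $\alpha$ is a \emph{droplet exponent} if there are $d,\delta>0$ such that
\begin{equation}\label{D}
P(T)+\frac12\int_T\int_{\widetilde T\cap B_d(x)}K(x-y)\,dy\,dx\ge(f^*+\delta)|T|
\end{equation}
for every $\ell$ and every $T\subset\T_\ell$ whose lift is thick and has only clusters of diameter at least $2d$, possibly infinite.
\end{definition}

\paragraph{Splitting the kernel.} Fix a radial $\zeta\in C_c^\infty(B_{1/2})$ with $\zeta\ge0$ and $\zeta(0)>0$, and put $\varphi=\zeta*\zeta$. By homogeneity we can normalize $\zeta$ so that
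\[
K(x)=\int_0^\infty\varphi(x/r)\,\frac{dr}{r^{1+\alpha}} .
\]
Let $K_{<L}$ and $K_{>L}$ be the contributions of $r<L$ and $r>L$. Both are nonnegative and positive definite, $K_{<L}$ vanishes outside $B_L$, and $K_{<L}(x)=L^{-\alpha}K_{<1}(x/L)$. With $\kappa_0=\varphi(0)/\alpha$ and $\kappa_1=\int\varphi/(n-\alpha)$,
\[
K_{>L}\le K_{>L}(0)=\kappa_0L^{-\alpha},\qquad \int K_{<L}=\kappa_1L^{n-\alpha}.
\]
In particular,
\begin{equation}\label{near}
K_{<L}\ge\big(1-\kappa_0(s/L)^\alpha\big)K\quad\text{in }B_s .
\end{equation}
Moreover, for every $\nu>0$,
\begin{equation}\label{decay}
\hat K_{>1}(k)=|k|^{\alpha-n}\int_{|k|}^\infty s^{n-\alpha-1}\hat\zeta(se_1)^2ds\le C_\nu|k|^{\alpha-n}(1+|k|)^{-\nu},
\end{equation}
and $\hat K_{>1}(k)\ge c|k|^{\alpha-n}$ near the origin. We introduce the truncated energy
\[
E^L(\Omega):=P(\Omega)+\frac12\int_\Omega\int_{\widetilde\Omega}K_{<L}(x-y)\,dy\,dx .
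\]
Parseval's identity gives
\begin{equation}\label{split}
E_\ell(\Omega)=E^L(\Omega)-\frac{\kappa_1}2\rho ML^{n-\alpha}+\frac{\ell^n}2\sum_{k\ne0}\hat K_{>L}(k)|c_k(\chi_\Omega)|^2 .
\end{equation}

\paragraph{The renormalized energy.} Give the positive Radon measures on $\R^n$ the vague topology, and their laws the weak topology. Both are metrizable \cite{kal}. Let $\PP$ be the law of a stationary random measure $\xi$ with intensity $\iota$ and locally finite second moments. By the Bochner--Schwartz theorem there is a tempered measure $\Sigma\ge0$ with $\Var\int\psi\,d\xi=\int|\hat\psi|^2d\Sigma$ for $\psi\in C_c^\infty$. We set
\[
\sigma_r:=r^{-n}\Var\int\zeta(x/r)\,d\xi,\qquad 
\NN(\PP)^2:=\int_1^\infty\sigma_r\frac{dr}{r^{1+\alpha}}=\int\hat K_{>1}\,d\Sigma ,
\]
with $\hat K_{>1}(0)=+\infty$. A periodic measure is identified with the law of its uniformly distributed translate. In that case $\Sigma=\sum_{k\neq0}|c_k|^2\delta_k$, so $\NN$ is a seminorm on measures of a given period.

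Suppose that $\xi=\sum_am_a\delta_{x_a}$, with distinct points and with masses in a compact subset of $(0,\infty)$. With $Q=[0,1)^n$, let
\[
\bar m:=\EE\sum_{x_a\in Q}m_a^2,\qquad
\varrho_2:=\EE\sum_{x_a\in Q}\sum_{b\ne a}m_am_b\,\delta_{x_b-x_a}.
\]
The \emph{renormalized energy} is the following regularization of $\frac12\int K\,(d\varrho_2-\iota^2dy)$:
\begin{equation}\label{W}
W(\PP):=\frac12\int_0^\infty\Big(\int\varphi(y/r)\,\big(d\varrho_2(y)-\iota^2dy\big)\Big)\frac{dr}{r^{1+\alpha}} .
\end{equation}
Expanding the variance shows that the inner integral equals $\sigma_r-\varphi(0)\bar m$. Hence $W$ is well defined in $(-\infty,+\infty]$, and
\begin{equation}\label{ewald}
2W(\PP)=\int K_{<1}\,d\varrho_2-\kappa_1\iota^2-\kappa_0\bar m+\NN(\PP)^2 .
\end{equation}
For a periodic configuration this is an Ewald sum for its energy per unit volume. Dilating the positions by $t$ multiplies $W$ by $t^{-n-\alpha}$, and multiplying the masses by $m$ multiplies $W$ by $m^2$.

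Let $e_{n,\alpha}$ be the infimum of $W$ for unit masses and unit intensity. By Lemma \ref{dense} below, periodic configurations give the same infimum, so this is the Riesz jellium constant \cite{lewin}. It is finite by \eqref{ewald}. It is negative, since one independent uniform point in each cube of a randomly shifted unit grid gives $\varrho_2\le dy$ and $\varrho_2\ne dy$. Finally, $\mathcal P^*$ denotes the set of laws as above with $\iota=1$ and all masses in $\II^*$.

\paragraph{Scaling and heuristics.} Droplets of size one carry the energy $f^*M$. A nonuniform distribution of them over the torus costs energy of order $M^2\ell^{-\alpha}$. The two are comparable when
\begin{equation}\label{reg1}
M=\lambda\ell^\alpha,\qquad\lambda>0\text{ fixed},\qquad\ell\to\infty,
\end{equation}
which is the regime of \cite{kmn}. Here we describe $\Omega$ by the image $\mu_\Omega$ of $\ell^{-\alpha}\chi_\Omega\,dx$ under $x\mapsto x/\ell$. This is a measure of mass $\lambda$ on $\T_1$.

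Neighboring droplets are at distance of order $\rho^{-1/n}$, so their arrangement affects the energy at order $M\rho^{\alpha/n}$. We therefore put
\[
F(\Omega):=\frac{E_\ell(\Omega)-f^*M}{M\rho^{\alpha/n}} .
\]
Let $\xi_\Omega$ be the image of $\chi_{\widetilde\Omega}\,dx$ under $x\mapsto\rho^{1/n}x$. It has period $M^{1/n}$ and intensity one, and we denote its law by $\PP_\Omega$. We consider any sequence of parameters with
\begin{equation}\label{reg2}
\rho\to0,\qquad M^2\rho^{\alpha/n}\to\infty .
\end{equation}
The second condition makes it irrelevant whether $M$ is a sum of optimal volumes. It holds in the regime \eqref{reg1} and for all larger masses at the same density. We omit the index of the sequence.

\section{Main results}\label{s3}

We begin with the leading order, which requires no condition on $\alpha$.

\begin{theorem}[$\Gamma$-convergence: first order]\label{t1}
Let $n\ge2$ and $0<\alpha<n$. For positive measures $\mu$ of mass $\lambda$ on $\T_1$, let
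\[
E_0(\mu):=\lambda f^*+\frac12\sum_{k\ne0}\hat K(k)|c_k(\mu)|^2 .
\]
\begin{itemize}
\item[i)] In the regime \eqref{reg1}, every sequence of sets has a subsequence along which $\mu_\Omega$ converges weakly to some $\mu$, and then $\liminf\ell^{-\alpha}E_\ell(\Omega)\ge E_0(\mu)$.
\item[ii)] In the same regime, for every $\mu$ there are sets of mass $M$ with $\mu_\Omega\rightharpoonup\mu$ and $\limsup\ell^{-\alpha}E_\ell(\Omega)\le E_0(\mu)$.
\item[iii)] Whenever $\rho\to0$ and $M\to\infty$, we have $\min E_\ell/M\to f^*$. If $\alpha\ge1$, then every set on every torus satisfies $E_\ell(\Omega)\ge\big(f^*-C\rho^{1/(n-\alpha+1)}\big)M$.
\end{itemize}
\end{theorem}

If $\ell^{-\alpha}E_\ell(\Omega)$ is bounded, then $\mu_\Omega$ is bounded in $H^{-(n-\alpha)/2}$, so the associated potentials converge weakly in $H^{(n-\alpha)/2}$. Thus i) and ii) contain \cite[Theorem 3.3]{kmn}. The only minimizer of $E_0$ is $\lambda\,dx$, so the mass of minimizers spreads uniformly.

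The next order depends on the absence of networks.

\begin{theorem}[Self-energy: absence of networks]\label{t2}
There are numbers $\alpha_n\le n$, with $\alpha_2=2$ and $\alpha_n>2$ for $n\ge3$, such that every $\alpha<\alpha_n$ is a droplet exponent. For a droplet exponent, optimal droplets exist and have diameter less than $2d$, and $\II^*$ is a compact subset of $(0,\infty)$.
\end{theorem}

We write $m_*:=\max\II^*$. We say that a set is \emph{$\eta$-optimal} if it has diameter less than $2d$ and its symmetric difference with some optimal droplet has volume at most $\eta$. Our main result is the following.

\begin{theorem}[$\Gamma$-convergence: second order]\label{t3}
Let $\alpha$ be a droplet exponent, for instance $\alpha<\alpha_n$. In the regime \eqref{reg2}, $F$ $\Gamma$-converges to $W$ on $\mathcal P^*$, in the following sense.
\begin{itemize}
\item[i)] (Compactness and lower bound) Suppose that $\limsup F(\Omega)<\infty$. Then, along a subsequence, $\PP_\Omega\to\PP\in\mathcal P^*$ and
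\[
\liminf F(\Omega)\ge W(\PP).
\]
Moreover, for each $\eta>0$, the set $\Omega$ is a disjoint union of $\eta$-optimal sets and of a remainder of volume $O(M\rho^{\alpha/n})$.
\item[ii)] (Upper bound) For each $\PP\in\mathcal P^*$ with $W(\PP)<\infty$ there are sets of mass $M$ with $\PP_\Omega\to\PP$ and $\limsup F(\Omega)\le W(\PP)$.
\end{itemize}
\end{theorem}

\begin{corollary}[Minimizers: energy, mass and arrangement]\label{c4}
Under the assumptions of Theorem \ref{t3},
\begin{equation}\label{two}
\frac{\min E_\ell}M=f^*+m_*^{1-\alpha/n}\,e_{n,\alpha}\,\rho^{\alpha/n}+o(\rho^{\alpha/n}).
\end{equation}
Let the sets $\Omega$ be minimizers up to an error $o(M\rho^{\alpha/n})$. Then every limit of $\PP_\Omega$ has all masses equal to $m_*$ and minimizes $W$ among such laws of intensity one. Up to a volume $o(M)$, the set $\Omega$ consists of $(1+o(1))M/m_*$ pieces which approach, in $L^1$, optimal droplets of volume $m_*$.
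\end{corollary}

Consider the case treated in \cite{kmn}, in the units used there, where $\eps=\ell^{-3}$. By \cite[Theorem 1.1]{cg} the optimal droplets are then the balls of volume $10\pi$, and \eqref{two} reads
\[
\min\eps^{-4/3}E_\eps=\lambda f^*+\frac{(10\pi)^{2/3}}{4\pi}\,e_{3,1}\,\lambda^{4/3}\eps^{2/9}+o(\eps^{2/9}).
\]

For exact minimizers in the regime \eqref{reg1} there is no remainder at all. This extends the diameter bound in \cite[Theorem 3.6]{kmn}, and it replaces ``almost all droplets'' in that theorem by ``all droplets''.

\begin{theorem}[Minimizers: droplet structure]\label{t5}
Let $\alpha$ be a droplet exponent and let $\eta,\lambda>0$. For all large $\ell$, every minimizer of mass $\lambda\ell^\alpha$ is a union of $\eta$-optimal sets at mutual distances at least $r_0$.
\end{theorem}

\section{Isolated drops and clusters}\label{s4}

\subsection{Cutting into cubes}

\begin{lemma}\label{cut}
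For every $\Omega\subset\T_\ell$ and every $s>0$,
\begin{equation}\label{cuteq}
P(\Omega)+\frac12\int_\Omega\int_{\widetilde\Omega\cap B_s(x)}\Big(1-\frac{|x-y|}s\Big)K(x-y)\,dy\,dx\ge\Big(f^*-\frac{2n^{3/2}}s\Big)M .
\end{equation}
Consequently
\begin{equation}\label{trunc}
E^L(\Omega)\ge(f^*-\omega(L))M,
\end{equation}
where $\omega$ is independent of $\ell$ and $\Omega$, and $\omega(L)\to0$ as $L\to\infty$. For $\alpha\ge1$ we can take $\omega(L)=C/L$.
\end{lemma}

\begin{proof}
Let $R=s/\sqrt n$ and $S_z=\widetilde\Omega\cap(z+(0,R)^n)$. We integrate the inequality $E_\infty(S_z)\ge f^*|S_z|$ over $z\in\T_\ell$ and divide by $R^n$. The volumes contribute $M$. The perimeters contribute $P(\Omega)+2nM/R$, where the last term comes from the faces of the cube. In the double integral the kernel acquires the factor $\prod_i(1-|x_i-y_i|/R)_+$, which is at most $(1-|x-y|/s)_+$. This proves \eqref{cuteq}.

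Taking $s=\sqrt L$ and using \eqref{near}, we get \eqref{trunc}. If $\alpha\ge1$, take $s=\kappa_0^{-1/\alpha}L$ instead. In $B_s$ we then have $K|x|/s\ge s^{-\alpha}\ge K_{>L}$, that is, $K_{<L}\ge(1-|x|/s)K$.
\end{proof}

\subsection{Decomposition into droplets}

\begin{lemma}[Density bound]\label{thick}
Let $T$ be a set of finite volume in $\R^n$, or in $\T_\ell$ with $\ell>2r_0$. Suppose that $T$ minimizes $P(S)-(f^*+1)|S|$ among its subsets $S$. Then $T$, or its lift, is thick.
\end{lemma}

\begin{proof}
This is the usual argument \cite{maggi}. Let $x$ be in the support and $m(r)=|T\cap B_r(x)|>0$. Comparison with $T\setminus B_r(x)$ and the isoperimetric inequality give
\[
n\omega_n^{1/n}m^{1-1/n}\le P(T\cap B_r(x))\le2m'+(f^*+1)m\qquad\text{for a.e. }r\le r_0 .
\]
Since $m\le\omega_nr_0^n$, the last term is at most half of the left-hand side. Hence $(m^{1/n})'\ge\omega_n^{1/n}/4$ and $m(r_0)\ge c_0$.
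\end{proof}

\begin{proposition}[Decomposition]\label{dec}
Let $\alpha$ be a droplet exponent. There are $c_1\in(0,1]$ and $L_0>0$ with the following property. Every $\Omega\subset\T_\ell$, $\ell>2r_0$, has a subset $\Omega^\circ$ whose lift consists of the periodic copies of finitely many sets $C_1,\dots,C_N\subset\R^n$. These sets have volumes $m_a\ge c_0$ and diameters less than $2d$, and all copies are at mutual distances at least $r_0$. For every $L\ge L_0$,
\begin{align}
E^L(\Omega)&\ge E^L(\Omega^\circ)+(f^*+c_1)|\Omega\setminus\Omega^\circ|,\label{dec1}\\
E^L(\Omega)-f^*M&\ge c_1\DD+J_L-\frac{\kappa_0}{2L^\alpha}\sum_am_a^2 .\label{dec2}
\end{align}
Here
\[
\DD:=|\Omega\setminus\Omega^\circ|+\sum_a\big(E_\infty(C_a)-f^*m_a\big),\qquad
J_L:=\frac12\sum_{a=1}^N\sum_{b\ne a}\int_{C_a}\int_{C_b}K_{<L}(x-y)\,dy\,dx,
\]
and $C_b$ runs over all periodic copies of $C_1,\dots,C_N$ other than $C_a$ itself.
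\end{proposition}

\begin{proof}
Let $\Omega'$ minimize $P(S)-(f^*+1)|S|$ among the subsets of $\Omega$. Since $K_{<L}\ge0$,
\[
E^L(\Omega)\ge E^L(\Omega')+(f^*+1)|\Omega\setminus\Omega'| .
\]
By Lemma \ref{thick} the lift of $\Omega'$ is thick. Let $\Omega^\circ$ be formed by its clusters of diameter less than $2d$, and let $T=\Omega'\setminus\Omega^\circ$. A bounded cluster differs from each of its translates by a nonzero period, so $\Omega^\circ$ has the stated form. The perimeter is additive over clusters, and therefore $E^L(\Omega')\ge E^L(\Omega^\circ)+E^L(T)$. By \eqref{near} and \eqref{D}, for large $L$,
\[
E^L(T)\ge\big(1-\kappa_0(d/L)^\alpha\big)(f^*+\delta)|T|\ge(f^*+\delta/2)|T| .
\]
This proves \eqref{dec1} with $c_1=\min\{1,\delta/2\}$. Finally,
\begin{equation}\label{exact}
E^L(\Omega^\circ)=\sum_a\Big(E_\infty(C_a)-\frac12\int_{C_a}\int_{C_a}K_{>L}\Big)+J_L ,
\end{equation}
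and $K_{>L}\le\kappa_0L^{-\alpha}$ gives \eqref{dec2}.
\end{proof}

We will often use the following consequence of compactness in $BV$.

\begin{lemma}\label{comp}
Let $S_j$ be sets with $|S_j|\ge c_0$, diameters at most $2d$, and $E_\infty(S_j)-f^*|S_j|\to0$. After translations, a subsequence converges in $L^1$ to an optimal droplet.
\end{lemma}

\begin{proof}
After translations the sets lie in a fixed ball and have bounded perimeters. A subsequence converges in $L^1$ to a set of volume at least $c_0$. The perimeter is lower semicontinuous and the double integral is continuous under this convergence.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Let $d=3Jr_0$ for an integer $J$, and let $T$ be as in Definition \ref{def}. By \eqref{cuteq} with $s=d$, the left-hand side of \eqref{D} is at least
\begin{equation}\label{gain}
f^*|T|+\frac1{2d}\int_T\Big(\int_{\widetilde T\cap B_d(x)}|x-y|^{1-\alpha}dy-4n^{3/2}\Big)dx .
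\end{equation}
The cluster of $x$ has diameter at least $2d$. For each $j<J$ it therefore contains a point whose distance from $x$ lies in $[(3j+1)r_0,(3j+2)r_0]$. By thickness, the annulus $3jr_0<|y-x|<3(j+1)r_0$ contains a volume at least $c_0$ of $\widetilde T$. So the inner integral in \eqref{gain} is at least
\[
c_0(3r_0)^{1-\alpha}\sum_{j=1}^{J-1}\min\{j^{1-\alpha},(j+1)^{1-\alpha}\}.
\]
It suffices to make this larger than $4n^{3/2}$. If $\alpha\le2$, the sum diverges as $J\to\infty$. If $n\ge3$ and $2<\alpha\le5/2$, its limit is at least $2^{2-\alpha}/(\alpha-2)$. In that range $0\le f^*\le E_\infty(B_1)/\omega_n\le C(n)$, so $c_0(3r_0)^{1-\alpha}\ge c(n)>0$. This proves the existence of $\alpha_n$.

Now let $\alpha$ be any droplet exponent. Take a bounded set $S$ with $E_\infty(S)\le(f^*+\eta)|S|$, and place it in a torus with $\ell>L+2r_0+\operatorname{diam}S$. For large $L$, inequality \eqref{dec2} gives $c_1\DD\le2\eta|S|$. If $\eta$ is small, it follows that $\sum m_a\ge|S|/2$ and that $E_\infty(C_a)-f^*m_a\le4\eta m_a/c_1$ for some $a$. Letting $\eta\to0$ and using Lemma \ref{comp}, we obtain an optimal droplet.

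If $S$ is any optimal droplet and $S'\subset S$, then $E_\infty(S')-f^*|S'|\ge E_\infty(S)-f^*|S|$. Since the double integral is smaller for $S'$, Lemma \ref{thick} applies to $S$. Thus $S$ is thick, and it is bounded because its volume is finite. It is a single cluster, since distinct clusters would have a positive interaction energy. By \eqref{D} on a large torus, its diameter is less than $2d$. Hence $\II^*\subset[c_0,\omega_n(2d)^n]$, and $\II^*$ is closed by Lemma \ref{comp}. \qed

\section{Proof of Theorem \ref{t1}}\label{s5}

\subsection{Compactness and lower bound}

The measures $\mu_\Omega$ have fixed mass, so a subsequence converges. In the regime \eqref{reg1}, formula \eqref{split} with $L=\eps\ell$ becomes
\begin{equation}\label{macro}
\ell^{-\alpha}E_\ell(\Omega)=\ell^{-\alpha}E^{\eps\ell}(\Omega)-\frac{\kappa_1}2\lambda^2\eps^{n-\alpha}+\frac12\sum_{k\ne0}\hat K_{>\eps}(k)|c_k(\mu_\Omega)|^2 .
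\end{equation}
By \eqref{trunc}, the lower limit of the first term is at least $\lambda f^*$. By \eqref{decay}, the last term is continuous under weak convergence. Since $\hat K_{>\eps}$ increases to $\hat K$ as $\eps\to0$, we obtain i).

For the lower bounds in iii), drop the last term of \eqref{split} and use \eqref{trunc}. This gives $E_\ell/M\ge f^*-\omega(L)-\frac12\kappa_1\rho L^{n-\alpha}$. Now choose $L=\rho^{-1/(n-\alpha+1)}$.

\subsection{Upper bound constructions}

We prove ii) as in \cite{kmn}. Mollification does not increase $E_0$, so by a diagonal argument we may assume that $\mu$ has a smooth density. Fix a bounded set $S$, let $N=\lfloor M/|S|\rfloor$, and define $t\to1$ by $Nt^n|S|=M$. By filling small cubes with subsets of a fine grid, choose points $y_1,\dots,y_N\in\T_1$ at mutual distances at least $cN^{-1/n}$ such that $\frac\lambda N\sum\delta_{y_a}\rightharpoonup\mu$. Let $\Omega=\bigcup_a(\ell y_a+tS)$.

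The copies are separated by at least $h=c\rho^{-1/n}\to\infty$, and $\mu_\Omega\rightharpoonup\mu$. The interaction of one copy with all the others through $K_{<\eps\ell}$ is at most $Ch^{-n}(\eps\ell)^{n-\alpha}\le C\eps^{n-\alpha}$. By \eqref{macro},
\[
\limsup\ell^{-\alpha}E_\ell(\Omega)\le\lambda\frac{E_\infty(S)}{|S|}+C\eps^{n-\alpha}+\frac12\sum_{k\ne0}\hat K(k)|c_k(\mu)|^2 .
\]
Letting $\eps\to0$ and optimizing over $S$ gives ii).

From now on we use \eqref{split} with $L=\rho^{-1/n}$. After rescaling, it reads
\begin{equation}\label{meso}
F(\Omega)=\frac{L^\alpha}M\big(E^L(\Omega)-f^*M\big)-\frac{\kappa_1}2+\frac12\NN(\PP_\Omega)^2 .
\end{equation}

\begin{lemma}[Periodic arrays]\label{array}
Let $\xi_0$ have period $R_0$, intensity one, and finitely many atoms $m_a\delta_{x_a}$ in each cell. Let $S_a$ be bounded sets with $|S_a|=m_a$. If $\rho\to0$ and $M\to\infty$, there are sets $\Omega$ of mass $M$ and numbers $t=1+O(1/M)$ such that $\PP_\Omega\to\xi_0$ and
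\[
\frac{E_\ell(\Omega)}M\le\max_a\frac{E_\infty(tS_a)}{|tS_a|}+\rho^{\alpha/n}\big(W(\xi_0)+o(1)\big).
\]
\end{lemma}

\begin{proof}
Fix a point $x_0$ outside the support of $\xi_0$, and set
\[
q=\Big\lfloor\frac{M^{1/n}}{R_0}\Big\rfloor,\quad \tau=\frac{M^{1/n}}{qR_0},\quad
p=\Big\lfloor\frac{M-q^nR_0^n}{m_1}\Big\rfloor,\quad t^n=\frac M{q^nR_0^n+pm_1}.
\]
Then $\tau\to1$, $p=o(M)$, $t=1+O(1/M)$ and $\ell=L\tau qR_0$. For each $z\in(\Z/q\Z)^n$ and each $a$, place a copy of $tS_a$ at $L\tau(x_a+R_0z)$. For each $z$ in a set $Z$ of $p$ cells, place an extra copy of $tS_1$ at $L\tau(x_0+R_0z)$. All the pieces are separated by at least $cL$, and their union $\Omega$ has mass $M$.

Write $\xi_\Omega=\xi'+\xi''$, where $\xi''$ comes from the extra copies. The measure $\xi'$ has period $\tau R_0$ and converges to $\xi_0$. So $\NN(\xi')\to\NN(\xi_0)$ by \eqref{decay}. The intensity of $\xi''$ tends to zero, so $\PP_\Omega\to\xi_0$. Furthermore,
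\[
|c_k(\xi'')|\le\frac CM\Big|\sum_{z\in Z}e^{-i\tau R_0k\cdot z}\Big| .
\]
Choose $Z$ uniformly at random. The squared modulus of the sum is $p^2$ if $\tau R_0k\in2\pi\Z^n$. Otherwise its mean is $p-p(p-1)/(q^n-1)\le p$. By \eqref{decay}, the sum of $\hat K_{>1}(k)$ over all nonzero $k\in2\pi M^{-1/n}\Z^n$ is at most $CM$. Hence $\EE\,\NN(\xi'')^2\le Cp/M\to0$. For a suitable choice of $Z$ we thus have $\NN(\PP_\Omega)\to\NN(\xi_0)$.

Finally, apply the identity \eqref{exact} to the pieces of $\Omega$. The kernel $K_{>1}$ is continuous, $K_{<1}$ is continuous away from the origin and has compact support, and the extra copies contribute only $o(M)$ bounded terms after multiplication by $L^\alpha$. Therefore
\[
\frac{L^\alpha}M\Big(E^L(\Omega)-\sum_{\rm pieces}E_\infty\Big)\to\frac12\int K_{<1}\,d\varrho_2-\frac{\kappa_0}2\bar m ,
\]
where $\varrho_2$ and $\bar m$ are those of $\xi_0$. The claim follows from \eqref{meso} and \eqref{ewald}.
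\end{proof}

Taking one atom per cell and a bounded set $S$ with $E_\infty(S)/|S|$ close to $f^*$ gives the upper bound in iii). This completes the proof of Theorem \ref{t1}. \qed

\section{Proof of Theorem \ref{t3}}\label{s6}

\subsection{Compactness and lower bound}\label{s61}

\emph{Step 1: A priori bounds.} Insert \eqref{dec2} into \eqref{meso}:
\begin{equation}\label{low}
F(\Omega)\ge\frac{c_1L^\alpha}M\DD+\frac{L^\alpha}MJ_L-\frac{\kappa_0}{2M}\sum_am_a^2-\frac{\kappa_1}2+\frac12\NN(\PP_\Omega)^2 .
\end{equation}
Since $m_a\le m_+:=\omega_n(2d)^n$, the negative terms are bounded. So if $F(\Omega)\le C$, then
\begin{equation}\label{apriori}
\DD\le CM\rho^{\alpha/n},\qquad L^\alpha J_L\le CM,\qquad\NN(\PP_\Omega)\le C .
\end{equation}
By Lemma \ref{comp}, for each $\eta>0$ there is $\eta'>0$ such that $E_\infty(C_a)-f^*m_a\ge\eta'$ whenever $C_a$ is not $\eta$-optimal. The first bound in \eqref{apriori} now gives the last assertion of i).

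The third bound gives $\sigma_r\le C$ for some $r\in[1,2]$. Since $\zeta(0)>0$, stationarity implies that, for every bounded set $B$,
\begin{equation}\label{second}
\EE\,\xi_\Omega(B)^2\le C_B .
\end{equation}

\medskip\noindent\emph{Step 2: The limit process.} Choose a point $Lx_a\in C_a$ for each $a$, and extend the choice periodically. Let $X_\Omega=\sum\delta_{(x_a,m_a)}$, shifted by the same random translation as $\xi_\Omega$. This is a stationary point process on $\R^n\times[c_0,m_+]$. By \eqref{second} and $m_a\ge c_0$, its number of points over any bounded set has bounded second moment. Along a subsequence it therefore converges in law to a stationary point process $X$ with locally finite second moments, and the means of linear statistics converge as well.

The rescaled sets $C_a/L$ have diameters tending to zero, and $|\Omega\setminus\Omega^\circ|=o(M)$. So for $\psi\in C_c(\R^n)$,
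\[
\EE\Big|\int\psi\,d\xi_\Omega-\sum m_a\psi(x_a)\Big|\to0 .
\]
Thus $\PP_\Omega$ converges to the law $\PP$ of $\sum_{(x,m)\in X}m\delta_x$. This law has intensity one, and
\[
\frac1M\sum_{a=1}^Nm_a^2\to\EE\sum_{(x,m)\in X,\ x\in Q}m^2 .
\]
By Step 1, for each $\eta$ the points of $X_\Omega$ with $\operatorname{dist}(m_a,\II^*)>\eta$ have intensity tending to zero. Hence all marks of $X$ lie in $\II^*$.

\medskip\noindent\emph{Step 3: Passage to the limit.} Let $\psi,w\in C_c(\R^n)$ satisfy $0\le\psi\le K_{<1}$, $w\ge0$ and $\int w=1$. By the uniform continuity of $\psi$ and by \eqref{second},
\[
\frac{2L^\alpha}MJ_L\ge\EE\sum_{a\ne b}w(x_a)\,m_am_b\,\psi(x_b-x_a)-o(1).
\]
The sum over distinct indices is a nonnegative continuous function of the point measure, being a double integral minus a single one. Its mean is therefore lower semicontinuous under convergence in law.

Now let $\psi$ increase to $K_{<1}$, whose value at the origin is $+\infty$. By \eqref{apriori} the limit is finite. So almost surely no two points of $X$ have the same position. This shows that $\PP\in\mathcal P^*$, that the limit in Step 2 equals $\bar m$, and that
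\[
\liminf\frac{2L^\alpha}MJ_L\ge\int K_{<1}\,d\varrho_2 .
\]
Finally, all intensities equal one, so each $\sigma_r$ is the mean of a fixed nonnegative continuous function of the measure. Fatou's lemma gives $\liminf\NN(\PP_\Omega)\ge\NN(\PP)$. Part i) follows from \eqref{low} and \eqref{ewald}.

\subsection{Upper bound construction}

\begin{lemma}[Periodic approximation]\label{dense}
Let $\PP$ have intensity one, masses in a compact set $I\subset(0,\infty)$, and $W(\PP)<\infty$. Then there are periodic configurations $\xi_j$ of intensity one, with masses in $I$, such that $\xi_j\to\PP$ and $\limsup W(\xi_j)\le W(\PP)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Construction.} Fix $\eps\in(0,\frac12)$. Choose $\theta\in C_c^\infty((-1,1)^n;[0,1])$ such that $\sum_{z\in\Z^n}\theta(\cdot-z)=1$ and $\theta=1$ on $[-\frac12+\eps,\frac12-\eps]^n$. Put
\[
\Theta(y)=\int\theta(x)\theta(x+y)\,dx,\qquad\beta=\Theta(0).
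\]
Then $\int\theta=1$, and $\beta\to1$ as $\eps\to0$.

Let $R\ge1$ and $q\ge3$. For each $z\in(\Z/q\Z)^n$ take an independent sample of $\PP$. Keep an atom of this sample located at $x$ with probability $\theta(x/R)$, independently of the other atoms, and translate the result by $Rz$. Let $\xi$ be the sum over $z$, extended with period $qR$. Its mean measure is Lebesgue measure, and its atoms are almost surely distinct. We regard each realization as a periodic configuration, with its own $\iota[\xi]$, $\bar m[\xi]$ and $\varrho_2[\xi]$. Symbols without an argument refer to $\PP$.

\medskip\noindent\emph{Step 2: The mean energy.} We have $\EE\,\bar m[\xi]=\bar m$, and $\iota[\xi]\to1$ in $L^2$ as $q\to\infty$. Separating pairs from the same sample and pairs from different samples, we find
\begin{equation}\label{short}
\EE\int K_{<1}\,d\varrho_2[\xi]=\int K_{<1}(y)\Big(\Theta(y/R)\,d\varrho_2(y)+\big(1-\Theta(y/R)\big)dy\Big).
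\end{equation}
As $R\to\infty$, this tends to $\beta\int K_{<1}d\varrho_2+(1-\beta)\kappa_1$.

For $k\ne0$, the coefficient $c_k(\xi)$ has mean zero and is a sum of $q^n$ independent terms. The variance of each term has one part due to the sample and one due to the thinning. With $\Phi_R(k)=R^n|\hat\theta(Rk)|^2$ this gives
\[
\EE|c_k(\xi)|^2=(qR)^{-n}\big((\Phi_R*\Sigma)(k)+(1-\beta)\bar m\big).
\]
The function $\Phi_R*\Sigma$ is continuous and polynomially bounded. By \eqref{decay}, the Riemann sums converge as $q\to\infty$:
\begin{equation}\label{long}
\EE\,\NN(\xi)^2\to(2\pi)^{-n}\int\hat K_{>1}*\Phi_R\,d\Sigma+(1-\beta)\kappa_0\bar m .
\end{equation}
We claim that, for every $\nu$ and uniformly in $R\ge1$,
\[
(\hat K_{>1}*\Phi_R)(k)=\int\hat K_{>1}(k')\Phi_R(k-k')\,dk'\le C_\nu|k|^{\alpha-n}(1+|k|)^{-\nu}.
\]
For $|k'|\ge|k|/2$, this follows from \eqref{decay} and $\int\Phi_R=(2\pi)^n\beta$. For $|k'|<|k|/2$, we use $\Phi_R(k-k')\le CR^n(1+R|k|)^{-n-\nu}$ and $\int_{B_{|k|}}\hat K_{>1}\le C|k|^\alpha$.

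Since $\Sigma$ is tempered and $\NN(\PP)<\infty$, this bound is $\Sigma$-integrable for large $\nu$, and $\Sigma(\{0\})=0$. By dominated convergence, the first term on the right of \eqref{long} tends to $\beta\NN(\PP)^2$ as $R\to\infty$. Inserting \eqref{short} and \eqref{long} into \eqref{ewald}, we conclude that
\begin{equation}\label{mean}
\lim_{R\to\infty}\lim_{q\to\infty}\EE\,W(\xi)=\beta\,W(\PP).
\end{equation}

\medskip\noindent\emph{Step 3: Choice of a realization.} Convergence of laws is determined by countably many bounded continuous functions $\Psi$, each depending only on the measure in some ball $B_s$. The average of such a $\Psi$ over the translates of $\xi$ is an average of $q^n$ bounded variables with finite range of dependence. Its variance thus tends to zero as $q\to\infty$. In each cube where one of the translated cutoffs equals one, $\xi$ is an unaltered sample of $\PP$. So the mean of this average differs from $\int\Psi\,d\PP$ by at most $C\|\Psi\|_\infty(\eps+s/R)$.

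By \eqref{ewald}, the variable
\[
Y=W(\xi)+\tfrac12\big(\kappa_1\iota[\xi]^2+\kappa_0\,\iota[\xi]\max I\big)
\]
is nonnegative. Hence $Y\le\EE Y+\eps$ with probability at least $\eps/(\EE Y+\eps)$, which stays away from zero as $q\to\infty$. We choose $\eps$ small, then $R$ large, then $q$ large. By \eqref{mean}, there is a realization whose law is as close to $\PP$ as we wish, whose intensity is as close to one as we wish, and whose energy exceeds $W(\PP)$ by as little as we wish. Dilating its positions by $\iota[\xi]^{1/n}$ makes the intensity exactly one and multiplies the energy by $\iota[\xi]^{-1-\alpha/n}$.
\end{proof}

By Lemma \ref{dense} with $I=\II^*$ and a diagonal argument, it is enough to prove ii) for a periodic configuration $\xi_0\in\mathcal P^*$. Apply Lemma \ref{array} with optimal droplets $S_a$, which are bounded by Theorem \ref{t2}. The smooth function $t\mapsto E_\infty(tS_a)/|tS_a|$ has its minimum $f^*$ at $t=1$. Therefore
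\[
F(\Omega)\le\frac C{M^2\rho^{\alpha/n}}+W(\xi_0)+o(1),
\]
and \eqref{reg2} concludes the proof. \qed

\section{Structure of minimizers}\label{s7}

\subsection{Proof of Corollary \ref{c4}}

By Theorem \ref{t3}, $W$ attains its minimum on $\mathcal P^*$, and $\min F$ converges to this minimum. Every limit of almost minimizers is a minimizer of $W$. By scaling, the infimum of $W$ over the laws in $\mathcal P^*$ with all masses equal to $m_*$ is $m_*^{1-\alpha/n}e_{n,\alpha}$. It remains to show that every other law $\PP\in\mathcal P^*$ of finite energy can be strictly improved. The appearance of the largest mass was first observed in \cite{fls}.

Replace each atom $m_a\delta_{x_a}$ by $m_*\delta_{x_a}$ with probability $p_a=m_a/m_*$, and delete it otherwise. If the choices are independent, neither the intensity nor $\varrho_2$ changes, and so by \eqref{W} the energy does not change.

We now correlate some of the choices. With positive probability there is an atom with $p_a<1$, and by stationarity there are then infinitely many. Take an independent, uniformly shifted grid of cubes so large that a cube contains two such atoms with positive probability. In each such cube select the first two of them in lexicographic order. Couple their choices so that both are kept with probability $(p_a+p_b-1)_+<p_ap_b$, and leave all other choices independent. The new law is stationary, has intensity one, and has all masses equal to $m_*$. Its pair measure is $\varrho_2-\gamma$ for some nonzero $\gamma\ge0$. Its energy is therefore $W(\PP)-\frac12\int K\,d\gamma<W(\PP)$.

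This proves \eqref{two} and the assertion about limits. In particular, all marks of the process $X$ of Section \ref{s61} equal $m_*$. Since the means of linear statistics converge, $N/M\to1/m_*$, and all but $o(M)$ of the $m_a$ are close to $m_*$. The last assertion follows from \eqref{apriori} and Lemma \ref{comp}. \qed

\subsection{Proof of Theorem \ref{t5}}

Let $\Omega$ be a minimizer, decomposed as in Proposition \ref{dec}. Fix $\eta'\in(0,c_1)$, and call $C_a$ good if $E_\infty(C_a)\le(f^*+\eta')m_a$. By Lemma \ref{comp}, good sets are $\eta$-optimal when $\eta'$ is small. Let $\Omega^g$ be their union and $m=M-|\Omega^g|$. We show that $m=0$ for large $\ell$. By \eqref{two} and \eqref{apriori}, we already know that $\DD=o(M)$, and hence $m=o(M)$.

Fix $\eps>0$ and let $L=\eps\ell$. The constants $C$ below do not depend on $\eps$, and $o(\cdot)$ refers to $\ell\to\infty$ with $\eps$ fixed. By \eqref{dec1} and \eqref{exact}, for large $\ell$,
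\begin{equation}\label{remove}
E^L(\Omega)\ge E^L(\Omega^g)+(f^*+\eta'/2)\,m .
\end{equation}
Dilate each good set about one of its points by the factor $t$, where $t^n=M/(M-m)$. Then $0\le t-1\le Cm/M$. The dilated sets remain disjoint, and their union $\widehat\Omega$ has mass $M$. We estimate the three resulting changes in the energy.

\medskip\noindent\emph{Self-energy.} The function $h(s)=\sum_{\rm good}\big(E_\infty(sC_a)-f^*|sC_a|\big)$ is nonnegative. It satisfies $h(1)=o(M)$, and $|h''|\le CM$ on $[\frac12,2]$. Hence $h'(1)=o(M)$ and $h(t)-h(1)=o(m)$. Since $K_{<L}(tx)\le t^{-\alpha}K_{<L}(x)$, the truncated self-energy of a set increases under the dilation by no more than its full self-energy does. In total, the self-energies increase by at most $f^*m+o(m)$.

\medskip\noindent\emph{Short range interaction.} The sets are separated by at least $r_0$, and each point moves by at most $2d(t-1)$. Also, $|\nabla K_{<L}|\le C|x|^{-\alpha-1}\chi_{B_L}$. By \eqref{near}, $K\le2K_{<L'}$ in $B_{2L}$ for $L'=CL$. So the interaction between distinct sets increases by at most $C(t-1)J_{L'}$. From \eqref{split}, \eqref{dec2} and $E_\ell(\Omega)=(f^*+o(1))M$ we get
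\[
J_{L'}\le\frac{\kappa_1}2\rho M(L')^{n-\alpha}+o(M)\le(C\eps^{n-\alpha}+o(1))M .
\]
The increase is thus at most $(C\eps^{n-\alpha}+o(1))m$.

\medskip\noindent\emph{Long range interaction.} A change of variables in each good set gives
\[
|c_k(\mu_{\widehat\Omega})-c_k(\mu_\Omega)|\le C(1+|k|)\,\ell^{-\alpha}m ,
\]
which tends to zero. By Theorem \ref{t1}, $c_k(\mu_\Omega)\to0$ for every $k\ne0$. In view of \eqref{decay}, the last term of \eqref{macro} changes by $o(\ell^{-\alpha}m)$ when $\Omega$ is replaced by $\widehat\Omega$.

\medskip
Combining these estimates with \eqref{remove} and \eqref{macro}, and using the minimality of $\Omega$, we obtain
\[
0\le E_\ell(\widehat\Omega)-E_\ell(\Omega)\le\big(-\eta'/2+C\eps^{n-\alpha}+o(1)\big)\,m .
\]
For small $\eps$ and large $\ell$ this forces $m=0$. \qed

\end{document}
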